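\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathsf{V}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\title{Limit shape universality for internal aggregation models\\ on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

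\begin{document}
\maketitle

\begin{abstract}
We compare internal DLA and rotor aggregation with the divisible sandpile on an arbitrary infinite connected graph of bounded degree. Let $\sigma$ be any configuration of $n$ particles and fix $\eps>0$. We prove that, up to a distance $O(\log n)$, the rotor cluster and, with high probability, the internal DLA cluster lie between the divisible sandpile clusters of $(1-\eps)\sigma$ and $(1+\eps)\sigma$. No heat kernel estimate, Harnack inequality or symmetry is assumed. It follows that the three models have the same asymptotic shape on every bounded degree graph of subexponential growth. We also prove that internal DLA and the divisible sandpile have the same asymptotic shape on every vertex-transitive graph. Finally, we construct a tree of exponential growth on which the logarithmic error is attained and the two shapes differ. The main tool is a bound on the odometer of internal DLA at subcritical density that holds uniformly over all graphs.
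\end{abstract}

\section{Introduction}

In \emph{internal DLA}, particles are released one after another on a graph, and each of them performs a simple random walk until it finds a vacant site, where it settles \cite{DF91,LBG92}. In \emph{rotor aggregation} the random walks are replaced by rotor walks \cite{PDDK96}, in which every site sends its visitors to its neighbors in cyclic order. In the \emph{divisible sandpile} \cite{LP09} the particles are replaced by continuous mass, and every site shares its mass in excess of $1$ equally among its neighbors. The sandpile cluster is the solution of a discrete obstacle problem, and it is the natural candidate for the shape of the other two clusters.

On $\Z^d$ the three models do have the same limit shape, both for a single source \cite{LBG92,LP09} and for multiple sources \cite{LP10}, and the fluctuations of single source internal DLA are at most logarithmic \cite{AG13,JLS12}. The same agreement holds on the Sierpi\'nski gasket, for a single source by \cite{CHST20,HS19,CK20} and for multiple sources by Freiberg, Heizmann, Kaiser and Sava-Huss \cite{FHKS22}. Shape results for internal DLA are also available on combs \cite{HS12}, on groups \cite{Bla04,BB07}, on non-amenable graphs \cite{Hus08}, on supercritical percolation clusters \cite{She10,DLYY13}, on mated-CRT maps \cite{BG24} and on cylinders \cite{BSY26}.

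These examples have led to the belief, recorded in the introduction of \cite{FHKS22}, that the three models have the same shape on every state space. Versions that include the Abelian sandpile are discussed under the name \emph{limit shape universality} in \cite{CK20} and in \cite[Question 6.1]{KSU26}. The proofs cited above all use detailed knowledge of the random walk on the graph at hand. This is especially true of the outer bounds for internal DLA. The general result of Duminil-Copin, Lucas, Yadin and Yehudayoff \cite{DLYY13} deduces an outer bound from a matching inner bound, under regularity assumptions on the graph.

\textbf{Our contribution.} We prove a comparison between the three models that assumes only a bound on the degrees. It shows that universality holds on all such graphs of subexponential growth, and an example shows that it can fail when the growth is exponential. The shape itself need not be known, and the outer bound does not rely on the inner bound.

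\textbf{Main results.} Throughout, $G=(V,E)$ is an infinite connected graph with all degrees at most $d$, and $B(x,r)$ is the closed ball in the graph metric. For $A\subseteq V$ we write
\[
A^r=\{x:\dist(x,A)\le r\},\qquad A^{-r}=\{x:B(x,r)\subseteq A\}.
\]
For a finitely supported $\sigma:V\to[0,\infty)$, let $\DD(\sigma)$ be the set of sites that topple in the divisible sandpile. If $\sigma$ is integer valued, let $\RR(\sigma)$ and $\II(\sigma)$ be the rotor cluster and the internal DLA cluster.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\sigma:V\to\N_0$ have total mass $n\ge2$, let $0<\eps\le 1/2$, and set
\[
\DD_\pm=\DD\big((1\pm\eps)\sigma\big),\qquad h=C\,\frac d\eps\log n+\Big(\frac d\eps\Big)^{C},\qquad h'=C\Big(\frac d\eps\Big)^2(\log n)^{3/2}.
\]
Then the inclusions
\begin{equation}\label{eq:main}
\DD_-\subseteq\CC^{h},\qquad \CC\subseteq(\DD_+)^{h},\qquad (\DD_-)^{-h'}\subseteq\CC
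\end{equation}
hold for $\CC=\RR(\sigma)$, for all cyclic orders and initial rotors. For $\CC=\II(\sigma)$ they hold with probability at least $1-n^{-2}$.
\end{thm}

The first two inclusions compare the clusters in the Hausdorff sense, and the third excludes holes in the bulk. The factor $1\pm\eps$ in the mass plays the part of the factor $1\pm\eps$ in the radius in the classical shape theorems.

Consider now a single source $o\in V$. Write $\DD_t=\DD(t\one_o)$, $\RR_n=\RR(n\one_o)$, $\II_n=\II(n\one_o)$, and let $r_n=\max\{\dist(o,x):x\in\DD_n\}$. We say that a sequence of sets $(\CC_n)$ \emph{has the shape of the divisible sandpile} if for every $\eps\in(0,1/2]$ and all large $n$
\begin{equation}\label{eq:univ}
\DD_{(1-\eps)n}\subseteq(\CC_n)^{\eps r_n}\qquad\text{and}\qquad \CC_n\subseteq\big(\DD_{(1+\eps)n}\big)^{\eps r_n}.
\end{equation}
The graph has \emph{subexponential growth} if $\log|B(o,r)|=o(r)$. It is \emph{doubling} if every ball can be covered by a bounded number of balls of half the radius. We denote the Hausdorff distance by $d_H$.

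\begin{thm}\label{thm:univ}
\begin{enumerate}[(a)]
\setlength\itemsep{0em}
\item If $G$ has subexponential growth, then $(\RR_n)$ has the shape of the divisible sandpile, and almost surely so does $(\II_n)$.
\item If $G$ is vertex-transitive, of any growth, then almost surely $(\II_n)$ has the shape of the divisible sandpile.
\item If $G$ is doubling, then along a deterministic set of integers $n$ of logarithmic density one, $d_H(\RR_n,\DD_n)/r_n\to0$ and almost surely $d_H(\II_n,\DD_n)/r_n\to0$.
\end{enumerate}
\end{thm}

Part (a) covers, for example, all fractal graphs of polynomial growth and bounded degree, all infinite connected subgraphs of $\Z^d$, and all groups of intermediate growth. Part (c) removes the change of mass. In Corollary \ref{cor:scaling} we show that scaling limits with multiple sources, in the spirit of \cite{LP10,FHKS22}, pass from the sandpile to the other two models. The next result shows that the logarithm in Theorem \ref{thm:main} is of the correct order, and that the growth assumption in (a) cannot be dropped.

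\begin{thm}\label{thm:tree}
There are a tree with degrees at most $3$, a constant $c>0$ and a sequence $n_k\to\infty$ such that along $n=n_k$ we have $r_n\asymp\log n$ and
\[
\PP\big[\DD_{n/2}\subseteq(\II_n)^{cr_n}\text{ and }\II_n\subseteq(\DD_{2n})^{cr_n}\big]\to0.
\]
\end{thm}

\textbf{Methods and related ideas.} The main work is the outer bound for internal DLA. We use the sandpile to spread the particles to a density below $1$, and then show that subcritical internal DLA does not travel far. Spreading to a subcritical density was used for activated random walk on $\Z$ by Levine and Silvestri \cite{LS21} and by Forien \cite{For25}. For the closely related parking model on $\Z^d$, Bou-Rabee and Panagiotis \cite{BP26} proved that the mean odometer is finite at all subcritical densities, by tilting the density and considering the range of a tagged particle. We also use such ranges. The new ingredients are a concentration inequality with sprinkling (Lemma \ref{lem:sprinkle}) and a blow-up argument at the maximum of the mean odometer (Proposition \ref{prop:M}), which together make translation invariance unnecessary. Convexity in the initial configuration, on which the concentration inequality rests, was exploited for related systems in \cite{BBJJ22}. Our inner bound is a martingale form of the argument of \cite{LBG92}, combined with the mean value inequality of the sandpile as in \cite{LP10,HS12}. For rotor aggregation we start from the flow estimate of \cite{LP09} and test it against an exponential function, as in Moser's method for elliptic equations. Theorem \ref{thm:univ}(b) uses in addition a thin tentacle estimate in the style of \cite{JLS12}.

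\textbf{Structure of the paper.} Section \ref{sec:prelim} introduces the models and the Green function, and Section \ref{sec:sand} collects three properties of the divisible sandpile. Theorem \ref{thm:main} is proved for rotor aggregation in Section \ref{sec:rotor} and for internal DLA in Section \ref{sec:idla}. Section \ref{sec:univ} contains the proof of Theorem \ref{thm:univ} and the application to scaling limits. The tree of Theorem \ref{thm:tree} is constructed in Appendix \ref{sec:tree}.

\section{Preliminaries}\label{sec:prelim}

We use the Laplacian $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ and write $\one_y$ for the unit mass at $y$. All odometers are divided by the degree, so that they measure traffic per edge. Unless stated otherwise, $C$ denotes an absolute constant that may change from line to line.

\subsection{Internal aggregation models}

\textbf{Divisible sandpile.} Let $\sigma\ge0$ be finitely supported, and let $v(x)$ be the total mass sent from $x$ along each of its edges. The final configuration is $\nu=\sigma+\Delta v$, and $\DD(\sigma)=\{v>0\}$. We have
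\[
0\le\nu\le1,\qquad \nu=1\text{ on }\DD(\sigma),\qquad \sum\nu=\sum\sigma,
\]
and $v$ is the smallest nonnegative function with $\sigma+\Delta v\le1$; see \cite{LP09,LP10,HS19}. In particular $|\DD(\sigma)|\le\sum\sigma$, and $\DD(\sigma)$ increases with $\sigma$.

\textbf{Internal DLA.} The particles of $\sigma$ are released in any order, and each one settles at the first vacant site of its walk, possibly its starting site. We also use the stack representation \cite{DF91}. Every site carries an infinite stack of independent uniformly chosen neighbors, and toppling a site moves one particle according to the first unused instruction there. A toppling is \emph{acceptable} if the site holds at least one particle and \emph{legal} if it holds at least two. A configuration is \emph{stable} if no toppling is legal.

The \emph{least action principle} states that a legal sequence of topplings never uses more instructions at any site than an acceptable sequence that ends in a stable configuration \cite{BL16}; see also \cite[Section 2]{LS21}. Hence the result of legal stabilization does not depend on the order of the topplings (the \emph{Abelian property}), and it increases with $\sigma$. The same holds if some sites are never allowed to topple. After any procedure that reads instructions only when it uses them, the unused instructions are again independent and uniform.

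\textbf{Rotor aggregation.} Every site has an arbitrary cyclic order of its neighbors and an arbitrary initial rotor, and the particles walk until they find a vacant site. Let $u(x)$ be the number of departures from $x$ divided by $\deg(x)$, and let $J(x,y)$ be the number of crossings from $x$ to $y$ minus the number from $y$ to $x$. The number of crossings from $x$ to $y$ differs from $u(x)$ by less than $1$. Therefore, as in \cite{LP09},
\begin{equation}\label{eq:flow}
|J(x,y)-(u(x)-u(y))|\le2,\qquad \sum_{y\sim x}J(x,y)=\sigma(x)-\one_{\RR}(x),
\end{equation}
where $\RR=\RR(\sigma)$. Moreover $u=0$ outside $\RR$, and $J$ vanishes on edges with no endpoint in $\RR$.

\subsection{Green functions}

Let $(X_t)$ be simple random walk. For a finite set $A$, let $\tau_A=\min\{t\ge0:X_t\notin A\}$ and
\[
g_A(x,y)=\frac{1}{\deg(y)}\,\E_x\big[\#\{t<\tau_A:X_t=y\}\big].
\]
This function is symmetric, increases with $A$, and satisfies $\Delta g_A(\cdot,y)=-\one_y$ on $A$. We set
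\[
T_A(x)=\sum_{y\in A}g_A(y,x),\qquad H_A(x)=\sum_{y\in A}\PP_y[X\text{ visits $x$ before time }\tau_A].
\]
Both vanish for $x\notin A$. We have $\Delta T_A=-1$ on $A$ and $T_A(x)=g_A(x,x)H_A(x)$.

\begin{lem}\label{lem:green}
Let $A$ be finite and $x\in A$.
\begin{enumerate}[(1)]
\setlength\itemsep{0em}
\item $T_A(x)\le 2H_A(x)^2$.
\item If $B(x,r)\subseteq A$ and $|A|\le n$, then $T_A(x)\ge r^2/(20d\log(dn))$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(1)} The function $g=g_A(\cdot,x)$ is the voltage of the unit current from $x$ to $A^c$. Suppose that $y\sim z$ and $g(y)>g(z)$. The currents on the edges leaving $\{g\ge g(y)\}$ are positive and sum to $1$, so $g(y)-g(z)\le1$. Summing $g$ along a shortest path from $x$ to $A^c$ gives $T_A(x)\ge\sum_{j\ge0}(g(x)-j)^+\ge g(x)^2/2$. Hence $g(x)\le2H_A(x)$, and the claim follows.

\emph{(2)} The Varopoulos--Carne bound \cite[Theorem 13.4]{LyP16} states that
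\[
\PP_x[X_s=y]\le2\sqrt{\deg(y)/\deg(x)}\,\exp\big(-\dist(x,y)^2/(2s)\big).
\]
There are at most $dn$ possible exit points, and $r<n$. For $t=\lfloor r^2/(10\log(dn))\rfloor\le n^2$ we get $\PP_x[\tau_A\le t]\le n^2\cdot dn\cdot2\sqrt d\,(dn)^{-5}\le1/2$. Thus $dT_A(x)\ge\E_x[\tau_A]\ge(t+1)/2$.
\end{proof}

\section{Estimates for the divisible sandpile}\label{sec:sand}

In the rest of the paper $\sigma$, $n$, $\eps$ and $\DD_\pm$ are as in Theorem \ref{thm:main}. We denote by $v_\pm$ and $\nu_\pm$ the odometer and the final configuration of $(1\pm\eps)\sigma$. Since $\sigma$ is integer valued, $\supp\sigma\subseteq\DD_+$, and therefore
\[
K:=\supp\nu_+=(\DD_+)^1.
\]

\begin{lem}\label{lem:ascent}
Let $x\in\DD_-$. There is a path $x=x_0,x_1,\dots$ in $\DD_-$ that ends in $\supp\sigma$ and satisfies $v_-(x_j)\ge j/d$.
\end{lem}

\begin{proof}
If $y\in\DD_-\setminus\supp\sigma$, then $\Delta v_-(y)=1$, so $v_-$ exceeds $v_-(y)$ by at least $1/d$ at some neighbor of $y$. Repeat this step. As $v_-$ is bounded, the path reaches $\supp\sigma$.
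\end{proof}

The same argument shows that every nonempty single source cluster $\DD_t$ is connected and contains $o$.

\begin{lem}\label{lem:mean}
If $\varphi\ge0$ vanishes outside $\DD_-$ and $\Delta\varphi\le0$ on $\DD_-$, then $\sum\sigma\varphi\ge(1+\eps)\sum\varphi$.
\end{lem}

\begin{proof}
We have $\sum\varphi-(1-\eps)\sum\sigma\varphi=\sum\varphi\Delta v_-=\sum v_-\Delta\varphi\le0$, and $1/(1-\eps)\ge1+\eps$.
\end{proof}

\begin{lem}\label{lem:stop}
Let the particles of $\sigma$ perform independent random walks, where a particle at $x$ stops with probability $q(x)=\nu_+(x)/(\nu_+(x)+\deg(x)v_+(x))$ and otherwise makes a step. Then the walks stay in $K$, and the configuration $\eta$ of stopped particles satisfies
\[
\E\eta=\frac{\nu_+}{1+\eps}\le\Big(1-\frac\eps2\Big)\one_K.
\]
\end{lem}

\begin{proof}
The walks stay in $K$ because $q=1$ on $K\setminus\DD_+$. Let $w(x)$ be $1+\eps$ times the expected number of visits to $x$. Since the walks leave $\DD_+$ or stop in finite time, $w$ is the unique solution on $K$ of
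\[
w(x)=(1+\eps)\sigma(x)+\sum_{y\in\DD_+,\,y\sim x}\frac{1-q(y)}{\deg(y)}\,w(y).
\]
The function $\nu_++\deg\cdot\, v_+$ solves this equation. Hence $(1+\eps)\E\eta=qw=\nu_+$.
\end{proof}

\section{Shape theorem for rotor aggregation}\label{sec:rotor}

Both the inner and the outer estimate come from the following inequality.

\begin{lem}\label{lem:test}
Let $Y$ be a finite set, let $f:V\to\R$, and let $j$ be an antisymmetric function on directed edges that vanishes on edges with no endpoint in $Y$. Suppose that $|j(x,y)-(f(x)-f(y))|\le3$ whenever $x\sim y$, and put $b(x)=-\sum_{y\sim x}j(x,y)$. Then for $0<\lambda\le1/12$
\[
\sum_{x\in V}b(x)e^{\lambda f(x)}\le3\lambda d\sum_{x\in Y}e^{\lambda f(x)}.
\]
\end{lem}

\begin{proof}
The left side is the sum of $j(x,y)(e^{\lambda f(y)}-e^{\lambda f(x)})$ over all edges $\{x,y\}$. Name the endpoints so that $s=f(y)-f(x)\ge0$. Then $j(x,y)\le3-s$, and the contribution of the edge is at most
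\[
(3-s)^+\lambda s\,e^{\lambda s}e^{\lambda f(x)}\le\tfrac94e^{1/4}\lambda e^{\lambda f(x)}\le3\lambda\min\{e^{\lambda f(x)},e^{\lambda f(y)}\}.
\]
Charge every edge with $j\ne0$ to an endpoint in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for rotor aggregation]
Let $\lambda=\eps/(12d)$ and $h_0=\lambda^{-1}\log(5n/\eps)$. In both applications of Lemma \ref{lem:test} below, its hypothesis follows from \eqref{eq:flow} and the fact that distance functions are $1$-Lipschitz.

For the outer estimate let $w=v_+/(1+\eps)$ and take
\[
f=u-w+\dist(\cdot,K),\qquad j(x,y)=J(x,y)-w(x)+w(y),\qquad Y=\RR\cup\DD_+.
\]
Then $b=\one_\RR-\nu_+/(1+\eps)$. On $\RR$ we have $b\ge2\eps/3$. On $K\setminus\RR$ we have $f=-w\le0$, and the sum of $|b|$ over this set is at most $n$. Elsewhere $b=0$. Since $|\DD_+|\le3n/2$, Lemma \ref{lem:test} gives
\[
\frac{2\eps}3\sum_\RR e^{\lambda f}-n\le\frac\eps4\Big(\sum_\RR e^{\lambda f}+\frac{3n}2\Big).
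\]
Thus $\sum_\RR e^{\lambda f}\le5n/\eps$, and so $f\le h_0$ on $\RR$. As $w=0$ outside $K$, we obtain $\RR\subseteq K^{h_0}\subseteq(\DD_+)^{h_0+1}$.

For the inner estimate let $w=(v_-+\frac\eps2T_{\DD_-})/(1-\eps)$. On $\DD_-$ we have $\sigma+\Delta w=(1-\eps/2)/(1-\eps)\ge1+\eps/2$. Outside $\DD_-$ we have $w=0$ and hence $\Delta w\ge0$. Take
\[
f=w-u+\dist(\cdot,\RR),\qquad j(x,y)=w(x)-w(y)-J(x,y),\qquad Y=\RR\cup\DD_-.
\]
Then $b=\sigma+\Delta w-\one_\RR$. So $b\ge\eps/2$ on $\DD_-$, while $b\ge-1$ and $f\le0$ on $\RR\setminus\DD_-$, and $b\ge0$ elsewhere. Lemma \ref{lem:test} gives
\[
\frac\eps2\sum_{\DD_-}e^{\lambda f}-n\le\frac\eps4\Big(\sum_{\DD_-}e^{\lambda f}+n\Big),
\]
and again $f\le h_0$ on $\DD_-$. For $x\in\DD_-\setminus\RR$ we have $u(x)=0$, so that
\[
\frac\eps2T_{\DD_-}(x)+\dist(x,\RR)\le h_0.
\]
This shows $\DD_-\subseteq\RR^{h_0}$. If in addition $B(x,r)\subseteq\DD_-$, then $r^2\le40dh_0\log(dn)/\eps$ by Lemma \ref{lem:green}(2), which implies $r<h'$ when $C$ is large. Since also $h_0+1\le h$, all of \eqref{eq:main} follows.
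\end{proof}

\section{Shape theorem for internal DLA}\label{sec:idla}

We write $\II=\II(\sigma)$.

\subsection{Inner estimate}

\begin{lem}\label{lem:inner}
For $Z\subseteq\DD_-$ and $x\in\DD_-$ we have
\[
\PP[\II\cap Z=\emptyset]\le e^{-\eps|Z|/2}\qquad\text{and}\qquad\PP[x\notin\II]\le e^{-\eps^2H_{\DD_-}(x)/4}.
\]
\end{lem}

\begin{proof}
Let $\varphi(y)$ be the probability that a walk from $y$ visits $Z$ before time $\tau_{\DD_-}$, and let $\lambda=\eps/2$. Let $x_i$ be the starting site of particle $i$, and let $y_i$ be its position at the first time at which it settles, visits $Z$, or is outside $\DD_-$. By optional stopping, the conditional mean of $\varphi(y_i)$ given the earlier particles is $\varphi(x_i)$. Together with Lemma \ref{lem:mean} this yields
\[
\E\prod_i(1-\lambda\varphi(y_i))=\prod_i(1-\lambda\varphi(x_i))\le\exp\Big(-\lambda(1+\eps)\sum\varphi\Big).
\]
On the event $\{\II\cap Z=\emptyset\}$, those $y_i$ that lie in $\DD_-$ are distinct sites of $\DD_-\setminus Z$. Since $\log(1-s)\ge-s-s^2$ on $[0,1/2]$, the product is then at least $\exp(-\lambda(1+\lambda)\sum_{\DD_-\setminus Z}\varphi)$. By Markov's inequality,
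\[
\PP[\II\cap Z=\emptyset]\le\exp\Big(-\frac\eps2|Z|-\frac{\eps^2}4\sum_{\DD_-\setminus Z}\varphi\Big).
\]
This is the first bound. For $Z=\{x\}$ we have $\sum\varphi=H_{\DD_-}(x)$, which gives the second.
\end{proof}

\subsection{Internal DLA at subcritical density}

In this subsection we fix a finite set $W$, and sites outside $W$ never topple. No constant will depend on $W$. For a finite configuration $\eta$, let $A(\eta)$ be the set of sites of $W$ that are occupied after stabilization.

For $S\subseteq W$ we also consider the \emph{stopped model}, in which the sites of $S$ do not topple either. Let $N_S(\eta)$ be the final number of particles in $S$, and let $A_S(\eta)$ be the set of occupied sites in $W\setminus S$. We write $N_x$ for $N_{\{x\}}$. By the Abelian property, $A(\eta)$ is obtained from $A_S(\eta)$ by releasing the $N_S(\eta)$ stopped particles. Hence
\begin{equation}\label{eq:release}
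|A(\eta)\setminus A_S(\eta)|\le N_S(\eta),\qquad\text{and}\qquad x\in A(\eta)\iff N_x(\eta)\ge1.
\end{equation}

For $\mu:W\to[0,\infty)$, let $\eta_\mu$ be a Poisson configuration with intensity $\mu$. We set
\[
m_S(\mu)=\E N_S(\eta_\mu),\qquad p_\mu(x)=\PP[x\in A(\eta_\mu)],
\]
and we let $U_\mu(x)$ be the expected number of topplings at $x$, divided by $\deg(x)$, when $\eta_\mu$ is stabilized without stopping in $S$. Thus $U_\mu=0$ outside $W$. For $\mu=s\one_W$ we simply write $\eta_s$, $m_S(s)$, $p_s$ and $U_s$. The expected number of jumps from $y$ to a given neighbor is $U_\mu(y)$. Counting arrivals and departures gives
\begin{equation}\label{eq:balance}
p_\mu=\mu+\Delta U_\mu\ \text{ on }W,\qquad m_S(\mu)\le\sum_{x\in S}\Big(\mu(x)+\sum_{y\sim x}U_\mu(y)\Big).
\end{equation}
Adding the particles at the times of a Poisson process gives
\begin{equation}\label{eq:U}
U_{s\mu}(x)=\int_0^s\sum_y\mu(y)\,\E\big[g_{A(\eta_{t\mu})}(y,x)\big]\,dt.
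\end{equation}
The integrand increases with $t$. In particular $s\mapsto U_s(x)$ is convex, and $U_\mu(x)\le\E[T_{A(\eta_\mu)}(x)]$ whenever $\mu\le1$.

For a deterministic configuration $\xi$, put $F(\xi)=\E N_S(\xi)$. By the Abelian property,
\[
F(\xi+\one_y)-F(\xi)=\E\Big[\PP_y\big[X_{\tau_A}\in S\big]\big|_{A=A_S(\xi)}\Big].
\]
This increment lies in $[0,1]$ and increases with $\xi$. The same is true for the increments of any function $\Phi(\xi)=\E F(\xi+\Pi)$, where $\Pi$ is a Poisson configuration. Consequently
\begin{equation}\label{eq:super}
\Phi(\xi+\xi')-\Phi(\xi)\ge\sum_y\xi'(y)\big(\Phi(\xi+\one_y)-\Phi(\xi)\big)
\end{equation}
for all finite configurations $\xi$ and $\xi'$.

We call a random configuration on $W$ \emph{independent} if it is Poisson, or if it consists of finitely many independent particles, each of which may be absent. The next lemma says that a slight increase of the density controls the whole upper tail of $N_S$.

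\begin{lem}\label{lem:sprinkle}
Let $\eta$ be an independent configuration with $\E\eta\le\mu$. For $\lambda>0$ and $\kappa=(e^\lambda-1)/\lambda$,
\[
\E\big[e^{\lambda N_S(\eta)}\big]\le e^{\lambda m_S(\kappa\mu)}.
\]
Moreover $\Var N_S(\eta_s)\le s\,m_S'(s)$ for all $s>0$.
\end{lem}

\begin{proof}
Suppose first that $\eta$ consists of $k$ independent particles with sub-probability laws $\mu_1,\dots,\mu_k$. Let $\Pi_i$ be independent Poisson configurations with intensities $\kappa\mu_i$, and define
\[
\Phi_i(\xi)=\E F(\xi+\Pi_{i+1}+\dots+\Pi_k),\qquad 0\le i\le k.
\]
Let $\zeta_i$ be the configuration in the stopped model after the first $i$ particles have come to rest. Then $\Phi_0(\zeta_0)\le m_S(\kappa\mu)$ and $\Phi_k(\zeta_k)=N_S(\eta)$.

Condition on the first $i-1$ particles. Since $\zeta_i$ arises from $\zeta_{i-1}$ by adding at most one particle, the variable $\Phi_i(\zeta_i)-\Phi_i(\zeta_{i-1})$ lies in $[0,1]$. By the Abelian property its mean is
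\[
a=\sum_y\mu_i(y)\big(\Phi_i(\zeta_{i-1}+\one_y)-\Phi_i(\zeta_{i-1})\big).
\]
Applying \eqref{eq:super} with $\xi'=\Pi_i$ gives $\Phi_{i-1}(\zeta_{i-1})\ge\Phi_i(\zeta_{i-1})+\kappa a$. So the conditional mean of $e^{\lambda\Phi_i(\zeta_i)}$ is at most
\[
e^{\lambda\Phi_i(\zeta_{i-1})}\big(1+(e^\lambda-1)a\big)\le e^{\lambda\Phi_i(\zeta_{i-1})+\lambda\kappa a}\le e^{\lambda\Phi_{i-1}(\zeta_{i-1})}.
\]
Thus $e^{\lambda\Phi_i(\zeta_i)}$ is a supermartingale, which proves the first claim in this case. A Poisson configuration is a limit in total variation of such configurations with the same mean, so the claim extends to it by Fatou's lemma.

The function $m_S(s)$ is smooth, and $N_S(\eta_s)$ has all exponential moments. We have $\kappa=1+\lambda/2+O(\lambda^2)$. Comparing the terms of order $\lambda^2$ in $\log\E[e^{\lambda N_S(\eta_s)}]\le\lambda m_S(\kappa s)$ as $\lambda\downarrow0$ gives the variance bound.
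\end{proof}

We will use that $\kappa\le1+\lambda$ for $\lambda\le1$. The next lemma passes from the number of particles that reach a site to the odometer at that site.

\begin{lem}\label{lem:T}
Let $x\in W$, $s\ge0$ and $\delta>0$ with $s+2\delta\le1$. Then
\[
\big\|T_{A(\eta_s)}(x)\big\|_{L^2}\le\frac2{\delta^2}\Big(m_x(s+2\delta)+\frac3\delta\Big)^2.
\]
\end{lem}

\begin{proof}
Take $S=\{x\}$ and $\Phi(\xi)=\E F(\xi+\eta_\delta)$. Let $\zeta=\one_{A_S(\eta_s)}+N_x(\eta_s)\one_x$ be the outcome of the stopped model on $W$, and let $A=A(\eta_s)$. The increments of $\Phi$ are at most $1$, so \eqref{eq:release} implies
\[
\Phi(\one_{A\setminus\{x\}})\le\Phi(\one_{A_S(\eta_s)})+N_x(\eta_s)=\Phi(\zeta).
\]
On the other hand, \eqref{eq:super} applied to $F$ gives
\[
\Phi(\one_{A\setminus\{x\}})\ge\delta\sum_{y\in W}F(\one_{A\setminus\{x\}}+\one_y)\ge\delta H_A(x).
\]
By the Abelian property, $\Phi(\zeta)$ is a conditional expectation of a variable distributed as $N_x(\eta_{s+\delta})$. Hence $\delta\|H_A(x)\|_{L^4}\le\|N_x(\eta_{s+\delta})\|_{L^4}$.

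Lemma \ref{lem:sprinkle} with $\lambda=\delta$ shows that $\PP[N_x(\eta_{s+\delta})\ge m_x(s+2\delta)+t]\le e^{-\delta t}$ for $t\ge0$. So the last norm is at most $m_x(s+2\delta)+3/\delta$, and Lemma \ref{lem:green}(1) completes the proof.
\end{proof}

Now we can bound the mean odometer. At a maximum of $U_\rho$, the site is vacant with probability at least $1-\rho$. If the maximum is large, then it must have become large very recently, and convexity forces it to blow up before the density reaches $1$.

\begin{prop}\label{prop:M}
For $0<\theta\le1/2$ and all $x\in W$,
\[
U_{1-\theta}(x)\le C\theta^{-6}\qquad\text{and}\qquad\big\|T_{A(\eta_{1-\theta})}(x)\big\|_{L^2}\le Cd^2\theta^{-14}.
\]
\end{prop}

\begin{proof}
Let $M(\rho)=\max_WU_\rho$, which is finite and increasing in $\rho$. Fix $\rho\in[1-\theta,1-\theta/2]$ and a site $x$ with $U_\rho(x)=M(\rho)$. Then $\Delta U_\rho(x)\le0$, so $p_\rho(x)\le\rho$ by \eqref{eq:balance}. For $0<s\le\rho$, we obtain from \eqref{eq:release}, Chebyshev's inequality and Lemma \ref{lem:sprinkle} that
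\[
\frac\theta2\le1-p_s(x)=\PP[N_x(\eta_s)=0]\le\frac{m_x'(s)}{m_x(s)^2}.
\]
Let $0<\delta\le\rho/3$. Integrating over $[\rho-\delta,\rho]$ gives $m_x(\rho-\delta)\le2/(\theta\delta)$. By Lemma \ref{lem:T},
\[
U_{\rho-3\delta}(x)\le\frac2{\delta^2}\Big(\frac2{\theta\delta}+\frac3\delta\Big)^2\le\frac{50}{\theta^2\delta^4}.
\]
Define $\delta(\rho)=\big(100/(\theta^2M(\rho))\big)^{1/4}$. If $\delta(\rho)\le\rho/3$, the choice $\delta=\delta(\rho)$ gives $U_{\rho-3\delta}(x)\le M(\rho)/2$. Convexity of $s\mapsto U_s(x)$ then yields
\begin{equation}\label{eq:double}
M\big(\rho+6\delta(\rho)\big)\ge2M(\rho).
\end{equation}

Suppose that $\delta(1-\theta)\le\theta/76$. Put $\rho_0=1-\theta$ and $\rho_{k+1}=\rho_k+6\delta(\rho_k)$. Note that $6\sum_{k\ge0}2^{-k/4}<38$. By induction using \eqref{eq:double},
\[
\rho_k\le1-\theta/2,\qquad M(\rho_k)\ge2^kM(\rho_0),\qquad\delta(\rho_k)\le2^{-k/4}\theta/76
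\]
for all $k$. This contradicts $M(1)<\infty$. Hence $\delta(1-\theta)>\theta/76$, which is the first claim.

By \eqref{eq:balance} we now have $m_x(1-\theta/2)\le1+dM(1-\theta/2)\le Cd\theta^{-6}$ for every $x\in W$. The second claim follows from Lemma \ref{lem:T} with $\delta=\theta/4$.
\end{proof}

\begin{prop}\label{prop:set}
For $0<\theta\le1/2$ there is an integer $r_0=r_0(d,\theta)\le(d/\theta)^C$ with the following property. Let $K\subseteq W$, and let $\eta$ be an independent configuration with $\E\eta\le(1-\theta)\one_K$. Then every deterministic finite set $S$ with $\dist(S,K)>r_0$ satisfies
\[
\PP[S\subseteq A(\eta)]\le e^{-\theta|S|/4}.
\]
\end{prop}

\begin{proof}
We may assume that $S\subseteq W$. Let $\mu=(1-\theta/2)\one_K$, and let $M$ and $Q$ be the two bounds of Proposition \ref{prop:M} for $\theta/2$. Then $U_\mu\le M$. Since $T_A(x)=0$ for $x\notin A$, the Cauchy--Schwarz inequality gives
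\[
U_\mu(x)\le\E\big[T_{A(\eta_\mu)}(x)\big]\le Q\,p_\mu(x)^{1/2}.
\]
Suppose that $x\in W\setminus K$ and $U_\mu(x)\ge1/(2d)$. Then $\Delta U_\mu(x)=p_\mu(x)\ge(2dQ)^{-2}$, so $U_\mu$ exceeds $U_\mu(x)$ by at least $1/(4d^3Q^2)$ at some neighbor of $x$. This step can be repeated until $K$ is reached, and therefore $\dist(x,K)\le4d^3Q^2M$.

Let $r_0=\lceil4d^3Q^2M\rceil+1$. Then $U_\mu<1/(2d)$ at all neighbors of sites of $S$, and $m_S(\mu)\le|S|/2$ by \eqref{eq:balance}. For $\lambda=\theta/2$ we have $\kappa(1-\theta)\le1-\theta/2$. By \eqref{eq:release} and Lemma \ref{lem:sprinkle},
\[
\PP[S\subseteq A(\eta)]\le\PP\big[N_S(\eta)\ge|S|\big]\le e^{-\lambda|S|/2}.\qedhere
\]
\end{proof}

\subsection{Outer estimate}

We return to $K=(\DD_+)^1$ and to the independent configuration $\eta$ of Lemma \ref{lem:stop}. Take $W=K^{2n}$. As $\eta$ has $n$ particles, none of them reaches $W^c$, and $A(\eta)=\II(\eta)$.

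\begin{lem}\label{lem:couple}
There is a coupling in which $\II\subseteq K\cup A(\eta)$.
\end{lem}

\begin{proof}
Perform the walks of Lemma \ref{lem:stop} one after another with the stack instructions, using additional independent coins to decide when to stop. Then stabilize $\eta$ legally with the unused instructions. Together this is an acceptable sequence that stabilizes $\sigma$, and all instructions used in it point into $K\cup A(\eta)$. By the least action principle, the legal stabilization of $\sigma$ uses only such instructions. Finally, $\supp\sigma\subseteq K$.
\end{proof}

Proposition \ref{prop:set} concerns deterministic sets, and there are too many paths for a union bound. We therefore apply it to a set chosen by an independent walk.

\begin{lem}\label{lem:outer}
With $r_0=r_0(d,\eps/2)$, we have $\PP[\II\not\subseteq K^{r_0+k}]\le ne^{-\eps k/8}$ for all $k\in\N$.
\end{lem}

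\begin{proof}
Release the particles of $\eta$ one at a time, and let $A_{i-1}$ be the cluster formed by the first $i-1$ of them. Continue the walk of particle $i$ forever. Let $S_i$ consist of the first sites that this walk visits at distances $r_0+1,\dots,r_0+k$ from $K$. Then $|S_i|=k$, and $S_i$ is independent of $A_{i-1}$. If particle $i$ settles outside $K^{r_0+k}$, then $S_i\subseteq A_{i-1}$. Conditionally on $S_i$, this has probability at most $e^{-\eps k/8}$ by Proposition \ref{prop:set}. Sum over $i$ and apply Lemma \ref{lem:couple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for internal DLA]
We show that each inclusion in \eqref{eq:main} fails with probability at most $n^{-4}$ when $C$ is large. For the second inclusion this is Lemma \ref{lem:outer} with $k=\lceil40\eps^{-1}\log n\rceil$.

Let $x\in\DD_-$. If $\dist(x,\supp\sigma)\le h$, then $x\in\II^h$, since $\supp\sigma\subseteq\II$. Otherwise $|\DD_-\cap B(x,h)|\ge h$ by Lemma \ref{lem:ascent}, and Lemma \ref{lem:inner} gives $\PP[x\notin\II^h]\le e^{-\eps h/2}\le n^{-5}$.

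If $B(x,h')\subseteq\DD_-$, then $H_{\DD_-}(x)\ge h'/\sqrt{40d\log(dn)}$ by Lemma \ref{lem:green}, and Lemma \ref{lem:inner} gives $\PP[x\notin\II]\le n^{-5}$. Since $|\DD_-|\le n$, union bounds complete the proof.
\end{proof}

\section{Universality of the limit shape}\label{sec:univ}

\subsection{Graphs of superlinear growth}

Under exponential growth the radius of the cluster can be of order $\log n$, so a smaller error is needed. Let $\vol(R)=\inf_x|B(x,R)|$.

\begin{prop}\label{prop:super}
Suppose that $\sup_{R\in\N}\vol(R)/R=\infty$, and fix $0<\eps\le1/2$ and $\delta>0$. If $n$ is large enough, then with probability at least $1-n^{-2}$
\[
\DD_-\subseteq\II^{\delta\log n}\qquad\text{and}\qquad\II\subseteq(\DD_+)^{\delta\log n}.
\]
\end{prop}

\begin{proof}
Let $h=\lfloor\delta\log n\rfloor-1$. In this proof constants may depend on $G$, $\eps$ and $\delta$, and $n$ is large.

\emph{Inner estimate.} Since $\nu_-\le1$, we have $v_-(z)\ge(v_-(y)-1)/d$ whenever $z\sim y$. So for every $R$ there is a constant $c_R$ such that $v_-(y)\ge c_R$ implies $B(y,R)\subseteq\DD_-$. Let $x\in\DD_-$ with $\dist(x,\supp\sigma)>h$. By Lemma \ref{lem:ascent}, for each $j\le h$ there is a site $y_j$ at distance $j$ from $x$ with $v_-(y_j)\ge j/d$. Let $j$ run through $[h/2,h-R]$ in steps of $2R+1$. The balls $B(y_j,R)$ are then disjoint subsets of $\DD_-\cap B(x,h)$, so this set has at least $h\vol(R)/(8R)$ sites. If $\vol(R)/R$ is large enough, Lemma \ref{lem:inner} gives $\PP[x\notin\II^h]\le n^{-4}$.

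\emph{Outer estimate, first step.} Let $\theta=\eps/2$ and $\mu=(1-\theta/2)\one_K$. We claim that
\begin{equation}\label{eq:decay}
U_\mu(x)\le C'e^{-\theta\dist(x,K)/16}.
\end{equation}
Let $A=A(\eta_\mu)$, let $X$ be a walk from $x$ independent of $A$, and let $\tau$ be its hitting time of $K$. By \eqref{eq:U}, the symmetry of $g_A$ and Proposition \ref{prop:M},
\[
U_\mu(x)\le\E\sum_{y\in K}g_A(x,y)\le\E\big[\one_{\{\tau<\tau_A\}}T_A(X_\tau)\big]\le C'\,\PP[\tau<\tau_A]^{1/2}.
\]
Put $r_1=r_0(d,\theta/2)$. Before it hits $K$, the walk visits at least $\dist(x,K)-r_1$ sites at distance greater than $r_1$ from $K$. Conditioning on the walk and applying Proposition \ref{prop:set} with $\theta/2$ proves \eqref{eq:decay}.

\emph{Second step.} Let $\dist(z,K)=h$. There are at most $n^{C'}$ such sites $z$. Choose $0<\gamma<1/2$ with $d^\gamma\le e^{\theta/64}$, and set $k=\lfloor\gamma h\rfloor$ and $Z=B(z,k)$. Since $|Z|\le d^{k+1}$, \eqref{eq:balance} and \eqref{eq:decay} give $m_Z(\mu)\le1$. Apply Lemma \ref{lem:sprinkle} with $\lambda=\theta/2$ to the configuration $\eta$ of Lemma \ref{lem:stop}. For a large constant $\Lambda$ it shows that, with probability at least $1-n^{-4}$, we have $N_Z(\eta)\le\Lambda\log n$ for all these $z$.

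\emph{Third step.} Fix $z$ and condition on an outcome of the stopped model with $N_Z(\eta)\le\Lambda\log n$. The stopped particles are at distance $k$ from $z$. Release them one at a time. At most $\Lambda\log n$ sites of $Z$ are ever occupied.

Choose $R$, independent of $n$, with $\Lambda\log n/\vol(R)\le k/(16R)$. The set $Z\setminus B(z,k/2)$ contains at least $k/(8R)$ disjoint shells, each made of $2R+1$ consecutive spheres around $z$. At any time, at least $k/(16R)$ of them contain fewer than $\vol(R)$ occupied sites. When a particle first reaches the middle sphere of such a shell, there is a vacant site within distance $R$. So with probability at least $d^{-R}$ the particle settles before it leaves the shell. Given the past, a released particle therefore enters $B(z,k/2)$ with probability at most $(1-d^{-R})^{k/(16R)}\le e^{-ck}$.

For $z$ to become occupied, at least $k/2$ particles must settle in $B(z,k/2)$. This has probability at most $2^{\Lambda\log n}e^{-ck^2/2}$, which decays faster than any power of $n$. Hence, with probability at least $1-n^{-3}$, the set $A(\eta)$ contains no site at distance $h$ from $K$. In that case $\II\subseteq K^h\subseteq(\DD_+)^{h+1}$ by Lemma \ref{lem:couple}.
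\end{proof}

\subsection{Single sources}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Conservation of mass gives $n\le|B(o,r_n+1)|\le d^{r_n+2}$.

\emph{(a)} Subexponential growth implies $\log n=o(r_n)$. So \eqref{eq:univ} follows from Theorem \ref{thm:main} and the Borel--Cantelli lemma. It is enough to consider rational $\eps$.

\emph{(b)} On a transitive graph $\vol(R)=|B(o,R)|$. If $\vol(R)/R$ is bounded, then (a) applies. Otherwise we use Proposition \ref{prop:super} with $\delta=\eps/(2\log d)$ and the Borel--Cantelli lemma.

\emph{(c)} Write $h_\eps(n)$ for the number $h$ in Theorem \ref{thm:main}, and set
\[
q(n)=\inf_{0<\eps\le1/2}\ \frac{d_H(\DD_{(1-\eps)n},\DD_{(1+\eps)n})+h_\eps(n)}{r_n}.
\]
Apply Theorem \ref{thm:main} for each $n$ with a nearly optimal $\eps$. It shows that $d_H(\RR_n,\DD_n)/r_n$ and, almost surely, $d_H(\II_n,\DD_n)/r_n$ are eventually at most $q(n)+1/n$. By a diagonal argument, it suffices to show that $\{n:q(n)>5\delta\}$ has logarithmic density zero for every $\delta\in(0,1/4)$.

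For each $j\ge0$, cover $B(o,2^j)$ by at most $L=L(\delta)$ cells of diameter at most $\delta2^j$, which we call the cells of generation $j$. The \emph{entrance mass} of a cell is the infimum of all $t$ for which $\DD_t$ meets it. Fix $\eps$, and let $j(n)$ be minimal with $\DD_{(1+\eps)n}\subseteq B(o,2^{j(n)})$. This cluster is connected, so $2^{j(n)}\le3n$. Call $n$ \emph{bad} if some cell of generation $j(n)$ has entrance mass in $[(1-\eps)n,(1+\eps)n]$.

If $n$ is large and not bad, then $d_H(\DD_{(1-\eps)n},\DD_{(1+\eps)n})\le\delta2^{j(n)}$, and hence $r_n\ge2^{j(n)-2}$. Doubling graphs have polynomial growth, so $h_\eps(n)=o(r_n)$, and we obtain $q(n)\le5\delta$.

The bad integers in $[1/\eps,N]$ are caused by at most $L(1+\log_2(3N))$ entrance masses. Each of these contributes at most $\eps+\log\frac{1+\eps}{1-\eps}\le4\eps$ to the sum of $1/n$ over such integers. So the upper logarithmic density of $\{q>5\delta\}$ is at most $6\eps L$, and we let $\eps\to0$.
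\end{proof}

\subsection{Scaling limits with multiple sources}

The next corollary reduces the scaling limit of the two particle models to that of the sandpile.

\begin{corollary}\label{cor:scaling}
Let $G_k$ be infinite connected graphs with degrees at most $d$, whose vertices lie in a common metric space, with neighbors in $G_k$ at distance at most $\delta_k$. Let $\sigma_k$ be particle configurations of total mass $n_k\to\infty$, with $\delta_k\log n_k\to0$. Suppose that there is a compact set $D$ such that, for both signs,
\[
\lim_{\eps\downarrow0}\ \limsup_{k\to\infty}\ d_H\big(\DD((1\pm\eps)\sigma_k)\cup\supp\sigma_k,\ D\big)=0,
\]
where $d_H$ refers to the common metric. Then $\RR(\sigma_k)\to D$, and $\II(\sigma_k)\to D$ in probability, with respect to $d_H$. The last convergence is almost sure if $\sum_kn_k^{-2}<\infty$.
\end{corollary}

\begin{proof}
Both clusters contain $\supp\sigma_k$. For fixed $\eps$, the error in the first two inclusions of \eqref{eq:main} is $O(\delta_k\log n_k)$ in the common metric. Let $k\to\infty$ and then $\eps\to0$.
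\end{proof}

\appendix

\section{A tree on which universality fails}\label{sec:tree}

\textbf{Construction.} Let $G$ be the tree with root $o$ in which a vertex at depth $j$ has two children if $4^k\le j<2\cdot4^k$ for some $k\ge0$, and one child otherwise. Fix a large $k$, let $a=2\cdot4^k$, and let $m$ be the number of vertices at depth $a$. Then $2^{a/2}\le m\le2^a$ and $|B(o,a)|\le3m$. Each of these $m$ vertices starts an unbranched path of length $a$, which we call an arm. We set
\[
\ell=\lfloor a/1000\rfloor,\qquad n=n_k=\ell m.
\]

\textbf{The divisible sandpile.} By symmetry and connectedness, $\DD_t$ is a ball $B(o,r)$ with $|B(o,r)|\le t\le|B(o,r+1)|$. Hence
\begin{equation}\label{eq:treesand}
B(o,a+\ell/2-5)\subseteq\DD_{n/2}\subseteq\DD_{2n}\subseteq B(o,a+2\ell).
\end{equation}
In particular $a\le r_n\le2a$ and $r_n\asymp\log n$.

\textbf{An unvisited site.} Let $B=B(o,a+4\ell)$ and $b=\lfloor\ell/4\rfloor$. There are $m'=m2^{-a/4}\ge2^{a/4}$ vertices at depth $3a/4$. Choose a descendant at depth $a+b$ of each of them, and call these sites $z_1,\dots,z_{m'}$.

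\begin{lem}\label{lem:unvisited}
Run $n$ independent walks from $o$ until they leave $B$. With probability tending to $1$ as $k\to\infty$, some $z_i$ is visited by none of them.
\end{lem}

\begin{proof}
The function $g_B(\cdot,o)$ depends only on the depth. It is at most $(4\ell+1)/m$ at depth $a+b$ and at least $1/(2m')$ at depth $3a/4$. Also $g_B(z_i,z_i)\ge b/2$, because the arm has at least $b$ edges in series on each side of $z_i$ before it branches or leaves $B$. So the probability $q$ that one walk visits $z_i$ satisfies
\[
q=\frac{g_B(o,z_i)}{g_B(z_i,z_i)}\le\frac{34}m.
\]
A walk from $z_i$ to $z_j$, $j\ne i$, must pass depth $3a/4$. By optional stopping for $g_B(\cdot,o)$, it gets there before leaving $B$ with probability at most $2(4\ell+1)2^{-a/4}$. Hence the probability $q_{ij}$ that one walk visits both sites satisfies $nq_{ij}\le C\ell^22^{-a/4}$, which tends to $0$.

Let $Y$ be the number of unvisited sites $z_i$. Then $\E Y=m'(1-q)^n\ge2^{a/4}e^{-35\ell}\to\infty$. The probability that $z_i$ and $z_j$ are both unvisited is
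\[
(1-2q+q_{ij})^n\le(1-q)^{2n}e^{4nq_{ij}}.
\]
Thus $\Var Y=o((\E Y)^2)$, and Chebyshev's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Build $\II_n$ from $n$ independent walks, and suppose that $\II_n\subseteq(\DD_{2n})^{\ell/5}$. By \eqref{eq:treesand}, every particle then settles before it leaves $B$. By Lemma \ref{lem:unvisited}, outside an event of vanishing probability some $z_i$ is vacant. As $\II_n$ is connected, all descendants of $z_i$ are vacant too. One of them lies in $\DD_{n/2}$ at depth at least $a+\ell/2-6$, and its distance from $\II_n$ exceeds $\ell/5$. Since $r_n\le2a$, the theorem holds with $c=10^{-5}$.
\end{proof}

\medskip
\textbf{Comments and further directions.} The proof of Theorem \ref{thm:main} uses only the degrees within distance $4n$ of $\supp\sigma$. The errors therefore remain polylogarithmic on locally finite graphs in which these degrees are polylogarithmic in $n$. The power of $d/\eps$ in $h$ has not been optimized, and the theorem does not recover the sharp fluctuation bounds on $\Z^d$. We have not proved the analogue of Theorem \ref{thm:univ}(b) for rotor aggregation on transitive graphs of exponential growth, where the answer may depend on the initial rotors. Our results also leave open whether the sandpile cluster itself has a scaling limit on a given graph. That is a deterministic question about the obstacle problem, in which the geometry of the graph does enter.

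\begin{thebibliography}{CHST20}
\setlength{\itemsep}{0.15em}

\bibitem[AG13]{AG13} A.~Asselah and A.~Gaudilli\`ere. From logarithmic to subdiffusive polynomial fluctuations for internal DLA and related growth models. \emph{Ann. Probab.} 41 (2013).

\bibitem[BB07]{BB07} S.~Blach\`ere and S.~Brofferio. Internal diffusion limited aggregation on discrete groups having exponential growth. \emph{Probab. Theory Related Fields} 137 (2007).

\bibitem[BBJJ22]{BBJJ22} R.~Bahl, P.~Barnet, T.~Johnson and M.~Junge. Diffusion-limited annihilating systems and the increasing convex order. \emph{Electron. J. Probab.} 27 (2022).

\bibitem[BG24]{BG24} A.~Bou-Rabee and E.~Gwynne. Internal DLA on mated-CRT maps. \emph{Ann. Probab.} 52 (2024).

\bibitem[BL16]{BL16} B.~Bond and L.~Levine. Abelian networks I. Foundations and examples. \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem[Bla04]{Bla04} S.~Blach\`ere. Internal diffusion limited aggregation on discrete groups of polynomial growth. In \emph{Random Walks and Geometry}, de Gruyter, 2004.

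\bibitem[BP26]{BP26} A.~Bou-Rabee and C.~Panagiotis. Sharpness and critical scaling of parking. arXiv:2609.02820.

\bibitem[BSY26]{BSY26} A.~Bou-Rabee, V.~Silvestri and A.~Yadin. Gaussian fluctuations for internal DLA on cylinders. arXiv:2604.21142.

\bibitem[CHST20]{CHST20} J.~P.~Chen, W.~Huss, E.~Sava-Huss and A.~Teplyaev. Internal DLA on Sierpinski gasket graphs. In \emph{Analysis and Geometry on Graphs and Manifolds}, Cambridge University Press, 2020.

\bibitem[CK20]{CK20} J.~P.~Chen and J.~Kudler-Flam. Laplacian growth and sandpiles on the Sierpi\'nski gasket: limit shape universality and exact solutions. \emph{Ann. Inst. Henri Poincar\'e D} 7 (2020).

\bibitem[DF91]{DF91} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991).

\bibitem[DLYY13]{DLYY13} H.~Duminil-Copin, C.~Lucas, A.~Yadin and A.~Yehudayoff. Containing internal diffusion limited aggregation. \emph{Electron. Commun. Probab.} 18 (2013).

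\bibitem[FHKS22]{FHKS22} U.~Freiberg, N.~Heizmann, R.~Kaiser and E.~Sava-Huss. Internal aggregation models with multiple sources and obstacle problems on Sierpi\'nski gaskets. arXiv:2212.11647.

\bibitem[For25]{For25} N.~Forien. A new proof of superadditivity and of the density conjecture for activated random walks on the line. arXiv:2502.02579.

\bibitem[HS12]{HS12} W.~Huss and E.~Sava. Internal aggregation models on comb lattices. \emph{Electron. J. Probab.} 17 (2012).

\bibitem[HS19]{HS19} W.~Huss and E.~Sava-Huss. Divisible sandpile on Sierpinski gasket graphs. \emph{Fractals} 27 (2019).

\bibitem[Hus08]{Hus08} W.~Huss. Internal diffusion-limited aggregation on non-amenable graphs. \emph{Electron. Commun. Probab.} 13 (2008).

\bibitem[JLS12]{JLS12} D.~Jerison, L.~Levine and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012).

\bibitem[KS\"U26]{KSU26} R.~Kaiser, E.~Sava-Huss and J.~\"Uberbacher. Limit shape, avalanches, and stabilisation of abelian sandpiles on comb lattices. arXiv:2609.21359.

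\bibitem[LBG92]{LBG92} G.~F.~Lawler, M.~Bramson and D.~Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992).

\bibitem[LP09]{LP09} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} 30 (2009).

\bibitem[LP10]{LP10} L.~Levine and Y.~Peres. Scaling limits for internal aggregation models with multiple sources. \emph{J. Anal. Math.} 111 (2010).

\bibitem[LS21]{LS21} L.~Levine and V.~Silvestri. How far do activated random walkers spread from a single source? \emph{J. Stat. Phys.} 185 (2021).

\bibitem[LyP16]{LyP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem[PDDK96]{PDDK96} V.~B.~Priezzhev, D.~Dhar, A.~Dhar and S.~Krishnamurthy. Eulerian walkers as a model of self-organized criticality. \emph{Phys. Rev. Lett.} 77 (1996).

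\bibitem[She10]{She10} E.~Shellef. IDLA on the supercritical percolation cluster. \emph{Electron. J. Probab.} 15 (2010).

\end{thebibliography}

\end{document}
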